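\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,lmodern}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\well}{\mathscr{U}_0}
\newcommand{\sea}{\mathscr{S}_0}
\newcommand{\cwell}{\overline{\mathscr{U}}_0}
\newcommand{\csea}{\overline{\mathscr{S}}_0}
\newcommand{\ext}{\mathrm{ext}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
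\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of the Sj\"ostrand--Zerzeri theorem\\
on resonances over a well in an island}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sj\"ostrand and Zerzeri counted the resonances of a semi-classical
Schr\"odinger operator near the energy at which a potential well
touches the surrounding sea at a saddle point. We give a short,
self-contained proof of their theorem, with a slightly better
remainder. It compares a single determinant with a phase space
integral.

\medskip
\centerline{\bf R\'esum\'e}
\smallskip

Sj\"ostrand et Zerzeri ont compt\'e les r\'esonances d'un op\'erateur
de Schr\"odinger semi-classique pr\`es de l'\'energie o\`u un puits de
potentiel touche la mer en un point selle. Nous donnons une preuve
courte et autonome de leur th\'eor\`eme, avec un reste un peu meilleur.
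\end{abstract}

\noindent{\small{\bf 2020 Mathematics Subject Classification.--}
35B34, 35P20, 35J10, 81Q20.}

\noindent{\small{\bf Key words and phrases.--} Resonances, saddle
point, complex distortion, FBI transform, determinant.}

\tableofcontents

\section{Introduction and main result}\label{int}

Let $n\ge2$, $V\in C^\infty(\R^n;\R)$, and
\[
P=-h^2\Delta+V(x),\qquad p(x,\xi)=\xi^2+V(x).
\]
We adopt the hypotheses of Sj\"ostrand and Zerzeri \cite{SjZe20}.
The first one is that, for some $C,E_0>0$,
\begin{equation}\label{int.1}
\begin{gathered}
V\text{ extends holomorphically to }
\{x\in\C^n;\ |\Re x|>C,\ |\Im x|<|\Re x|/C\},\\
\text{and }V(x)\to-E_0\text{ as }x\to\infty\text{ in this set.}
\end{gathered}
\end{equation}
Next,
\begin{equation}\label{int.2}
V^{-1}(]-\infty,0[)=\well\sqcup\sea,\qquad
V\text{ is analytic near }\csea,
\end{equation}
where the well $\well$ and the sea $\sea$ are open and connected,
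$\well$ is bounded and $\sea$ is not. They touch at a saddle point:
\begin{equation}\label{int.3}
\begin{gathered}
\cwell\cap\csea=\{0\},\text{ and $0$ is a non-degenerate}\\
\text{critical point of $V$ of signature }(n-1,1).
\end{gathered}
\end{equation}
Let $H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$
and $\Sigma=p^{-1}(0)\cap(\csea\times\R^n)$. The dynamical hypothesis is
\begin{equation}\label{int.4}
\{(0,0)\}\text{ is the only bounded maximal integral curve of $H_p$ in }
\Sigma .
\end{equation}
For $E\le0$, the phase space volume of the well below the energy $E$ is
\begin{equation}\label{int.5}
\omega(E)=C_n\int_{\well}(E-V(x))_+^{n/2}\,dx,\qquad
C_n=\vol B_{\R^n}(0,1).
\end{equation}
In \cite{SjZe20} it is also assumed that $dV\ne0$ on
$\partial\well\setminus\{0\}$. This ensures that $\omega$ is $C^1$ on
some interval $[-1/C,0]$, and we have no other use for it. Resonances
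are counted with multiplicity; their definition is recalled in Section
\ref{def}.

\begin{theo}\label{main}
Assume \eqref{int.1}--\eqref{int.4}. Let $\omega$ be a $C^1$ function
near $0$, given by \eqref{int.5} for $E\le0$. (In the degenerate case
where $n=2$ and $\vol V^{-1}(0)>0$, add $\pi E_+\vol V^{-1}(0)$ to
$\omega(E)$.)

Let $C_0>0$. For $0<\delta\le\frac12$, $0<\eps\le\eps(\delta)$ and
$0<h\le h(\eps)$ the following holds, with implicit constants that
depend only on $V$ and $C_0$.
\begin{itemize}
\item[(A)] $P$ has $\Oo(\delta^{-1}\eps^nh^{-n})$ resonances in
$]-C_0\eps,\eps[\,+\,i\,]-\eps,-\delta\eps[$.
\item[(B)] If $-C_0\eps<a<b<\eps$, then $P$ has
\[
(2\pi h)^{-n}\big(\omega(b)-\omega(a)+\Oo(\delta\eps)\big)
\]
resonances in $]a,b[\,+\,i\,]-\delta\eps,0]$.
\end{itemize}
\end{theo}

This is Theorem 1.1 of \cite{SjZe20}, which has
$\Oo_\delta(\eps^nh^{-n})$ in (A) and $\Oo(\delta|\ln\delta|\eps)$ in
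(B). The degenerate case does not occur when $V>0$ outside
$\cwell\cup\csea$, as is tacitly supposed there. The listed hypotheses
do however allow $V$ to vanish on an open part of the island, and our
proof shows that for $n=2$ the extra term must then be included.

When the well and the sea have disjoint closures, the resonances are
exponentially close to the eigenvalues of a self-adjoint operator; see
\cite{HeSj86}, \cite{CoDuKlSe87}. The proof in \cite{SjZe20}, the only
one that we know of, reduces to that situation by placing a bump on
the saddle. It then needs an $\eps$-dependent version of the theory of
\cite{HeSj86}, interior and exterior reference operators with
tunneling estimates, further operators with artificial spectral gaps,
and the zero counting theorem of \cite{Sj10}. Of all this we keep only
an exterior reference operator. Beyond textbook analysis, we take for
granted only the definition of resonances by complex distortion.

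Several ideas are borrowed. From \cite{SjZe20} come the conic
truncation of the escape function at the saddle, and the use of points
with $\Re z<0$ to bound a determinant from below. Estimating a relative
determinant by the integral of the logarithm of its symbol is the
method of Melin and Sj\"ostrand \cite{MeSj02}. A distortion that
starts on the island appears in \cite{CoDuKlSe87}. Our escape function
is a variant of that of G\'erard and Sj\"ostrand
\cite[Appendix]{GeSj87}. Proposition \ref{fbi} is a version, for
locally analytic coefficients, of the weighted estimates of Martinez
and Nakamura (\cite[Chapter 3]{Ma02}, \cite{Na95}; see also
\cite{GaZw19}). We prove all of these in the form that we need.

\section{Outline}\label{out}

We write $\rho=(x,\xi)$. Constants $c,C>0$ and those in $\Oo(\cdot)$
are independent of $\eps$ and $h$. Those in $\Oo_\eps(\cdot)$ may
depend on $\eps$.

\subsection{Escape functions (Sections \ref{esc}, \ref{def})}

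We distort $\R^n$ into $\C^n$ over the whole sea, and switch off the
distortion on the island, where $p>0$. This turns $P$ into an operator
$Q$ whose eigenvalues are the resonances. A compactly supported weight
$G$, independent of $\eps$, changes the symbol of $Q$ into a function
$q$. Over the well $q=p$. Elsewhere $|q|\le2\eps$ only on a set of
volume $\Oo(\eps^n)$. Moreover $q$ stays at distance $\ge c\eps$ from
two points $z_\pm=\Oo(\eps)$, one in each half-plane.

\subsection{Relative determinants (Sections \ref{res}--\ref{ep})}

The resonances are the zeros of a determinant. Let $\Dd_h$ be
$(2\pi h)^n$ times the logarithm of its modulus, and let $\Dd$ be the
corresponding phase space integral. As $h\to0$ with $\eps$ fixed,
$\limsup\Dd_h\le\Dd$, with convergence at $z_\pm$. The mean value
inequality in two half-discs then shows that $|\Dd_h-\Dd|$ has average
$\Oo(\eps^n)$ over the whole disc $D(0,\eps)$. Both (A) and (B) follow
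by integrating $\Delta(\Dd_h-\Dd)$ against test functions.

\section{Escape functions}\label{esc}

After an orthogonal change of variables,
\[
V(x)=V_0(x')-\kappa x_n^2+\Oo(|x|^3),\qquad x=(x',x_n),
\]
with $\kappa>0$ and $V_0$ a positive definite quadratic form. Fix
$\gamma\in\,]0,1[$ so small that, for $x$ near $0$,
\begin{equation}\label{esc.1}
V(x)\ge\gamma x^2\quad\text{when }|x_n|\le\gamma|x|.
\end{equation}
By the Morse lemma, $\{V\le0\}\setminus\{0\}$ has two components near
$0$, one in each of the cones $\pm x_n>\gamma|x|$. By \eqref{int.3},
one lies in $\cwell$ and the other in $\csea$. We may assume that
$x_n>0$ on the latter.

At a point $x\in\partial\sea\setminus\{0\}$ we have $dV\ne0$ by
\eqref{int.4}, so $\{V\le0\}$ coincides with $\csea$ near $x$. Hence
\begin{equation}\label{esc.2}
\csea\setminus\{0\}\ \text{ and }\ \mathscr F:=\{V\le0\}\setminus\csea
\ \text{ are disjoint and closed in }\R^n\setminus\{0\}.
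\end{equation}
Choose $\chi\in C^\infty(\R^n\setminus\{0\};[0,1])$ equal to $1$ near
$\csea\setminus\{0\}$, equal to $0$ near $\mathscr F$, and supported in
the open set where $V$ is analytic. Let $\Psi\in C^\infty(\R;[0,1])$ be
$0$ on $]-\infty,0]$ and $1$ on $[\gamma,\infty[$. Near the origin
$\Psi(x_n/|x|)$ has the three properties required of $\chi$, so by a
partition of unity we may assume that
\[
\chi(x)=\Psi(x_n/|x|)\quad\text{near }0 .
\]
Let $X$ be the closure of $\{\chi\ne0\}$ in $\R^n$, and
$\Omega=\R^n\setminus X$. Then $\Omega$ is bounded, $V$ is analytic
near $X$, and
\begin{equation}\label{esc.3}
X\cap\{V\le0\}=\csea,\qquad \Omega\cap\{V<0\}=\well .
\end{equation}

Fix a radial non-increasing $\theta\in C_0^\infty(B(0,1);[0,1])$ equal
to $1$ near $0$. With $e_n=(0,\dots,0,1)$ and $1\le R_1\le\infty$, put
\[
v(x)=x+\theta(x/R_1)\,e^{-x^2}x_ne_n,\qquad G_0(x,\xi)=v(x)\cdot\xi .
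\]
Near $\rho=0$ we have
$H_pG_0=2\xi'^2+4\xi_n^2-2V_0(x')+4\kappa x_n^2+\Oo(|\rho|^3)$, so
\begin{equation}\label{esc.4}
p+\tfrac13H_pG_0\ge c|\rho|^2\quad\text{near }\rho=0 .
\end{equation}
By \eqref{int.1} and the Cauchy inequalities, $|x||\nabla V|\to0$ at
infinity. So there is an $R$, independent of $R_1$, such that
\begin{equation}\label{esc.5}
H_p(x\cdot\xi)\ge E_0\ \text{ and }\ H_pG_0\ge E_0
\quad\text{when }|x|\ge R,\ |p|\le E_0/4 .
\end{equation}

\begin{prop}\label{esc1}
There are $R_1<\infty$ and $G\in C_0^\infty(\R^{2n};\R)$ such that
\[
H_p(G_0+G)>0\quad\text{on }\Sigma\setminus\{0\},
\]
and such that the $x$-projection $K$ of $\supp G$ has a neighborhood
in which $x\ne0$ and $\chi(x)=\theta(x/R_1)=1$.
\end{prop}

\begin{proof}
Take first $R_1=\infty$. The flow $\Phi_s=\exp(sH_p)$ is complete
since $V$ is bounded. The only point of $p^{-1}(0)$ over $x=0$ is the
fixed point $\rho=0$, so $\Sigma\setminus\{0\}$ is invariant by
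\eqref{esc.2}. By \eqref{int.4}, the trajectory of any
$\rho\in\Sigma\setminus\{0\}$ is unbounded in at least one time
direction, say the positive one. Since $H_p(x^2)=4x\cdot\xi$, it enters
the open set
\[
\{|x|>R,\ x\cdot\xi>0,\ |p|<E_0/4\}.
\]
By \eqref{esc.5}, trajectories that start in this set satisfy
$x(s)^2\ge2E_0s^2$ for $s\ge0$. Hence $\rho$ has a compact neighborhood
$N\not\ni0$ in $\R^{2n}$ on which $\Phi_s\to\infty$ uniformly as
$s\to+\infty$.

The set $\{\rho\in\Sigma\setminus\{0\};\ H_pG_0\le0\}$ is compact by
\eqref{esc.4}, \eqref{esc.5}. So there are finitely many such
neighborhoods $N_j$, with time directions $\sigma_j=\pm1$, and smooth
functions $a_j\ge0$ supported in $N_j$, such that
$H_pG_0+\sum a_j>0$ on $\Sigma\setminus\{0\}$. The set
$N^*=\bigcup_j\bigcup_{s\ge0}\Phi_{\sigma_js}(N_j)$ is closed and does
not contain $0$. By compactness and \eqref{esc.5},
$H_pG_0+\sum a_j\ge c>0$ on $\Sigma\cap N^*$. Put
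\[
G=\sum_j\sigma_j\int_0^L\Big(1-\frac sL\Big)\,
a_j\circ\Phi_{-\sigma_js}\,ds .
\]
This function has compact support in $N^*$, and an integration by parts
gives
\[
H_pG=\sum_ja_j-\frac1L\sum_j\int_0^La_j\circ\Phi_{-\sigma_js}\,ds .
\]
The last term is supported in $N^*$. It is $\Oo(1/L)$, because
$\Phi_s(N_j)\cap N_j=\emptyset$ for large $|s|$. Thus $H_p(G_0+G)>0$ on
$\Sigma\setminus\{0\}$ if $L$ is large.

The $x$-projection of $\Sigma\cap\supp G$ is a compact subset of
$\csea\setminus\{0\}$. Multiply $G$ by a function of $x$ that equals
$1$ near this set and has compact support in the interior of
$\{\chi=1\}$. This does not change $H_pG$ on $\Sigma$. Finally take
$R_1<\infty$ so large that $\theta(x/R_1)=1$ near
$K\cup\overline{B(0,R)}$. Where this changes $G_0$, we have $G=0$ and
\eqref{esc.5} applies.
\end{proof}

\section{Deformed phase space}\label{def}

The potential has a bounded holomorphic extension to
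$\{x+y;\ x\in X,\ y\in\C^n,\ |y|<c\langle x\rangle\}$. Let $g$ be a
smooth real vector field such that
\begin{equation}\label{def.1}
\supp g\subset X,\quad g(x)=x\text{ for large }|x|,\quad
|g(x)|\le C|x|,\quad |g'(x)|\le C .
\end{equation}
If $t>0$ is small, depending on $g$ only through $C$, the restriction
of $P$ to the contour $\{x+itg(x)\}$ is the elliptic operator
\[
P_g=\big((1+it\,g'(x)^{\mathsf T})^{-1}hD_x\big)^2+V(x+itg(x)).
\]
At infinity it tends to $-(1+it)^{-2}h^2\Delta-E_0$, whose spectrum
avoids the disc $D(0,tE_0)$. We use the following standard facts
(\cite{Hu86}, \cite{SjZw91}; see \cite[Section 3]{Xi20} for a review
under \eqref{int.1}, and \cite{HeMa87} for the agreement with the
definition in \cite{HeSj86}). For $z$ in that disc,
$P_g-z:H^2\to L^2$ is Fredholm of index $0$, and the spectrum of $P_g$
there is discrete. If $g=(1-\theta(x/R'))x$ with $R'$ large, these
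eigenvalues, with their algebraic multiplicities, are the resonances of
$P$ in the disc. They satisfy $\Im z\le0$.

The next lemma is also classical (cf.\ \cite[Section 3]{SjZw91}).

\begin{lemma}\label{def1}
The eigenvalues of $P_g$ in $D(0,tE_0)$ and their multiplicities are
the same for all $g$ satisfying \eqref{def.1}.
\end{lemma}

\begin{proof}
Join two such fields by a segment $g_s$. Put $P_s=P_{g_s}$,
$F_s(x)=x+itg_s(x)$ and $Y_s=((F_s')^{-1}\partial_sF_s)\cdot\partial_x$,
a smooth vector field with compact support. For a polynomial $f$,
\[
P_s(f\circ F_s)=(Pf)\circ F_s,\qquad
\partial_s(f\circ F_s)=Y_s(f\circ F_s).
\]
The second identity also holds for $Pf$, which is holomorphic wherever
$F_s$ moves. Differentiating the first one, we get
$\partial_sP_s=[Y_s,P_s]$. Let $\pi_s$ be the spectral projection of
$P_s$ for a small circle that avoids the spectrum. Its range is finite
dimensional and consists of smooth functions, so for $k\ge1$,
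\[
\partial_s\tr(P_s^k\pi_s)=k\tr\big([Y_s,P_s]P_s^{k-1}\pi_s\big)=0 .
\]
Hence the eigenvalues inside the circle are locally constant in $s$.
\end{proof}

For small $\eps>0$ we put
\[
v_\eps(x)=(1-\theta(x/\eps))\,\chi(x)\,v(x),\qquad Q=P_{v_\eps}.
\]
Since $v=\Oo(|x|)$ and $\nabla\chi=\Oo(1/|x|)$, the field $v_\eps$
satisfies \eqref{def.1} uniformly in $\eps$. So the eigenvalues of $Q$
in $D(0,tE_0)$ are the resonances. Near $K$, $v_\eps$ is an entire
function that does not depend on $\eps$. Hence there is a $d>0$,
independent of the small parameters $t,\eps$, such that
\begin{equation}\label{def.2}
\begin{gathered}
\text{the coefficients of $Q$ are holomorphic and bounded}\\
\text{in }K_d=\{y\in\C^n;\ \operatorname{dist}(y,K)<d\}.
\end{gathered}
\end{equation}
Let $p_t=((1+it\,v_\eps'^{\mathsf T})^{-1}\xi)^2+V(x+itv_\eps)$ be the
principal symbol of $Q$. Put $\phi=tG$ and
\begin{equation}\label{def.3}
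q(\rho)=p_t(\zeta,\eta),\qquad
\zeta=x+\partial_x\phi+i\partial_\xi\phi,\quad
\eta=\xi+\partial_\xi\phi-i\partial_x\phi .
\end{equation}
Fix $r>0$ so small that, near the ball $|\rho|\le r$, we have $G=0$,
$\chi=\Psi(x_n/|x|)$, \eqref{esc.1} and \eqref{esc.4}.

\begin{prop}\label{def2}
For each sufficiently small $t>0$ there are $c,C>0$ such that for all
small $\eps$:
\begin{itemize}
\item[(a)] If $x\in\Omega$, then $q=p$.
\item[(b)] If $x\in X$ and $|\rho|\ge r$, then
$|\Re q|\ge c\langle\xi\rangle^2$ or $\Im q\le-c\langle\xi\rangle^2$.
\item[(c)] If $x\in X$ and $|\rho|\le r$, then $|\Im q|\le\frac12$ and
$\Re q+t^{-1}|\Im q|\ge c|\rho|^2-C\eps^2$.
\end{itemize}
\end{prop}

\begin{proof}
Over $\Omega$ both $v_\eps$ and $G$ vanish, which gives (a). By
Taylor's formula and the Cauchy inequalities for $V$, uniformly in $t$
and $\eps$,
\begin{equation}\label{def.4}
q=p+t\nabla p\cdot\nabla G-itH_p(v_\eps\cdot\xi+G)
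+\Oo(t^2)\big(\xi^2+\min(x^2,1)\big).
\end{equation}
In particular $q=p+\Oo(t)\langle\xi\rangle^2$.

(b) Consider the set where $x\in X$, $|\rho|\ge r$ and $|p|\le c_0$.
For $c_0=0$ it is a closed subset of $\Sigma\setminus\{0\}$, by
\eqref{esc.3}. Use Proposition \ref{esc1} and compactness for bounded
$x$, and \eqref{esc.5} for large $x$. We find a $c_0>0$ such that, at
every point of this set, $|x|\ge c_0$, $\chi=1$ near $x$, and
$H_p(G_0+G)\ge c_0$. There $\xi$ is bounded and $v_\eps=v$ near $x$, so
$\Im q\le-c_0t/2$ for small $t$. Where $|p|\ge c_0$ we have
$|p|\ge c\langle\xi\rangle^2$, and the same holds for $\Re q$ with $c/2$
if $t$ is small.

(c) Here $G=0$ and $\Im q=\Oo(t)$. If $|x|\le\eps$ or
$|x_n|\le\gamma|x|$, then \eqref{esc.1} gives
$\Re q=p+\Oo(t^2|\rho|^2)\ge c|\rho|^2-C\eps^2$. Otherwise
$x_n>\gamma|x|$ and $v_\eps=v$ near $x$. Then by \eqref{esc.4},
\[
\Re q-\frac{\Im q}{3t}=p+\frac13H_pG_0+\Oo(t|\rho|^2)\ge c|\rho|^2 .
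\]
\end{proof}

\begin{cor}\label{def3}
Let $z_\pm=\eps(-1\pm it/4)$. For small $\eps$,
\begin{gather}
\vol\{\rho\in X\times\R^n;\ |q(\rho)|\le2\eps\}=\Oo(\eps^n),
\label{def.5}\\
|q-z_\pm|\ge t\eps/4\quad\text{on }\R^{2n}.\label{def.6}
\end{gather}
\end{cor}

\begin{proof}
By (b) and (c), $|\rho|^2=\Oo(\eps)$ on the set in \eqref{def.5}. The
bound \eqref{def.6} is clear in the cases (a) and (b). In case (c), let
$\ell(z)=\Re z+t^{-1}|\Im z|$. Then $\ell(q)\ge-\eps/4$,
$\ell(z_\pm)=-3\eps/4$, and $\ell$ has Lipschitz constant at most $2/t$.
\end{proof}

\section{Study of $Q^{\ext}$}\label{res}

The FBI transform
\begin{equation}\label{res.1}
Tu(x,\xi)=(2\pi h)^{-n/2}(\pi h)^{-n/4}
\int e^{i(x-y)\cdot\xi/h-(x-y)^2/2h}u(y)\,dy
\end{equation}
is an isometry $L^2(\R^n)\to L^2(\R^{2n})$. A Gaussian integral shows
that the kernel of the projection $\Pi=TT^*$ satisfies
\begin{equation}\label{res.2}
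|\Pi(\rho,\rho')|=(2\pi h)^{-n}e^{-|\rho-\rho'|^2/4h}.
\end{equation}
Put
\[
T_\phi=e^{-\phi/h}T,\qquad
\|u\|_{\phi,m}=\|\langle\xi\rangle^mT_\phi u\|,\qquad
\|u\|_\phi=\|u\|_{\phi,0}.
\]
For fixed $h$, $\|\cdot\|_{\phi,m}$ is equivalent to the norm of $H^m$.
The following estimate, proved in Appendix \ref{wei}, is the reason for
the definition of $q$.

\begin{prop}\label{fbi}
If $t$ is small enough, independently of $\eps$, then
\[
\|T_\phi Qu-qT_\phi u\|\le\Oo_\eps(h^{1/2})\|u\|_{\phi,2},
\qquad u\in H^2 .
\]
\end{prop}

We now fix $t$ so that all the above holds and $\|\phi''\|\le1/4$
everywhere. For $a\in C_0^\infty(\R^{2n})$ let $\Op(a)=T^*aT$.

\begin{lemma}\label{res1}
We have $\|T\Op(a)-aT\|=\Oo_a(h^{1/2})$. If
$\supp a\cap\supp G=\emptyset$, then more generally
\[
\|T_{\phi_1}\Op(a)u-aT_{\phi_2}u\|\le\Oo_a(h^{1/2})\|u\|_{\phi_2}
\quad\text{for }\phi_1,\phi_2\in\{0,\phi\}.
\]
\end{lemma}

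\begin{proof}
The first statement corresponds to $\phi_1=\phi_2=0$. In all cases
$\phi_j$ and $\nabla\phi_j$ vanish on $\supp a$, so
\[
T_{\phi_1}\Op(a)-aT_{\phi_2}=e^{-\phi_1/h}[\Pi,a]e^{\phi_2/h}\,T_{\phi_2}.
\]
The kernel of $[\Pi,a]$ vanishes unless $\rho$ or $\rho'$ lies in
$\supp a$, and then
$|\phi_1(\rho)|+|\phi_2(\rho')|\le|\rho-\rho'|^2/8$. Hence the kernel of
$e^{-\phi_1/h}[\Pi,a]e^{\phi_2/h}$ is
$\Oo_a(h^{-n})|\rho-\rho'|e^{-|\rho-\rho'|^2/8h}$, and Schur's test
applies.
\end{proof}

Choose $w\in C_0^\infty(\R^{2n}\setminus\supp G;[0,1])$ equal to $1$ on
$\{|\rho|\le r\}\cup\{x\in\overline\Omega,\ |p|\le1\}$, and put
\[
W=\Op(w),\qquad Q^\ext=Q-iW^3,\qquad q^\ext=q-iw^3 .
\]
The operator $W$ is non-negative, so
$\|W\|_{\tr}=(2\pi h)^{-n}\int w\,d\rho$. Subtracting $iw^3$ preserves
the alternative in Proposition \ref{def2} (b). In the cases (a) and (c)
it gives $\Im q^\ext\le-1/2$ or $|\Re q^\ext|=|p|\ge1$. So there is a
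$c_1\in\,]0,tE_0[$, independent of $\eps$, such that
\begin{equation}\label{res.3}
|q^\ext-z|\ge c_1\langle\xi\rangle^2\quad\text{for }|z|\le c_1 .
\end{equation}

\begin{prop}\label{res2}
For $|z|\le c_1$ and $h\le h(\eps)$, the operator
$Q^\ext-z:H^2\to L^2$ is bijective, and uniformly in $z$,
\[
\Big\|W(Q^\ext-z)^{-1}W-\Op\Big(\frac{w^2}{q^\ext-z}\Big)
\Big\|_{L^2\to L^2}=\Oo_\eps(h^{1/2}).
\]
\end{prop}

\begin{proof}
By Proposition \ref{fbi} and Lemma \ref{res1},
\[
\|T_\phi(Q^\ext-z)u-(q^\ext-z)T_\phi u\|
\le\Oo_\eps(h^{1/2})\|u\|_{\phi,2}.
\]
With \eqref{res.3} this gives
$\|u\|_{\phi,2}\le C\|(Q^\ext-z)u\|_\phi$ for small $h$. Since $W$ is
compact, $Q^\ext-z$ has index $0$, so it has an inverse $\mathcal R$.
The same two estimates show that
\[
\|T_\phi\mathcal Rf-(q^\ext-z)^{-1}T_\phi f\|
\le\Oo_\eps(h^{1/2})\|f\|_\phi .
\]
By Lemma \ref{res1}, $\|Wu\|_\phi\le C\|u\|$. Up to errors of norm
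$\Oo_\eps(h^{1/2})\|u\|$, we therefore have
\[
TW\mathcal RWu\equiv wT_\phi\mathcal RWu
\equiv\frac{w}{q^\ext-z}T_\phi Wu\equiv\frac{w^2}{q^\ext-z}Tu .
\]
It remains to apply $T^*$.
\end{proof}

\section{Relative determinants}\label{det}

From now on all operators act on the unweighted space $L^2(\R^n)$. We
refer to \cite{GoKr69} for traces and determinants. Say that an
$h$-dependent operator $B$ \emph{has the symbol}
$b\in C_0^\infty(\R^{2n})$ if $\|B-\Op(b)\|\to0$ as $h\to0$. The next
lemma is a variant of the estimates in \cite[Section 2]{MeSj02}.

\begin{lemma}\label{det1}
If $B$ has the symbol $b$, then
\[
\limsup_{h\to0}\,(2\pi h)^n\ln|\det(1+WB)|\le\int\ln|1+wb|\,d\rho .
\]
If $1+wb$ has no zero, the limit exists and equality holds.
\end{lemma}

\begin{proof}
By Lemma \ref{res1}, sums, products and adjoints of operators with
symbols have the expected symbols. If $A$ has the symbol $a$, then
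\eqref{res.2} and $\|W\|_{\tr}=\Oo(h^{-n})$ give
\begin{equation}\label{det.1}
(2\pi h)^n\tr(WA)=(2\pi h)^n\iint w(\rho)a(\rho')
|\Pi(\rho,\rho')|^2d\rho\,d\rho'+o(1)\longrightarrow\int wa\,d\rho .
\end{equation}
The self-adjoint operator $S=(1+WB)^*(1+WB)-1$ has the symbol
$s=|1+wb|^2-1$. Both $\|S\|$ and $h^n\|S\|_{\tr}$ are bounded. Every
term in the expansion of $S^k$, $k\ge1$, contains a factor $W$. So
\eqref{det.1} and the cyclicity of the trace give
\[
(2\pi h)^n\tr\big(Sf(S)\big)\longrightarrow\int sf(s)\,d\rho
\]
for polynomials $f$. By uniform approximation this extends to
continuous $f$. For $0<\alpha<1$, define $f$ by
$\lambda f(\lambda)=\ln\max(1+\lambda,\alpha)$. Then
\begin{equation}\label{det.2}
2\ln|\det(1+WB)|=\ln\det(1+S)\le\tr\big(Sf(S)\big).
\end{equation}
Letting $h\to0$ and then $\alpha\to0$, we get the first statement by
monotone convergence. If $1+wb$ has no zero, take $\alpha$ with
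$1+s\ge2\alpha$. Then $1+S=T^*(1+s)T+o(1)\ge\alpha$ for small $h$, and
\eqref{det.2} is an equality.
\end{proof}

For $|z|<c_1$ put
\[
\Dd_h(z)=(2\pi h)^n\ln\big|\det\big((Q-z)(Q^\ext-z)^{-1}\big)\big|,
\qquad
\Dd(z)=\int\ln\Big|\frac{q-z}{q^\ext-z}\Big|\,d\rho .
\]
The determinant is holomorphic in $z$, with logarithmic derivative
$\tr\big((z-Q)^{-1}-(z-Q^\ext)^{-1}\big)$. Its zeros are therefore the
resonances, with their multiplicities. The integrand of $\Dd$ vanishes
outside $\supp w$, and $|q|\ge c_1$ there. So, up to a harmonic
function, $\Dd$ is the logarithmic potential of the image of Lebesgue
measure under $q$. Thus $\Dd_h$ and $\Dd$ are subharmonic and locally
integrable in $D(0,c_1)$, and
\begin{equation}\label{det.3}
\frac1{2\pi}\Delta\Dd_h=(2\pi h)^n\sum_{z\in\Res(P)}\delta_z,\qquad
\frac1{2\pi}\Delta\Dd=\nu_\Omega+\nu_X .
\end{equation}
Here $\nu_\Omega$ and $\nu_X$ are the images under $q$ of Lebesgue
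measure on $\Omega\times\R^n$ and on $X\times\R^n$. By Proposition
\ref{def2} (a), $\nu_\Omega$ is the measure $d\omega_\Omega$ on the
real axis, where
\begin{equation}\label{det.4}
\omega_\Omega(E)=C_n\int_\Omega(E-V(x))_+^{n/2}\,dx .
\end{equation}
By \eqref{def.5}, $\nu_X(D(0,2\eps))=\Oo(\eps^n)$.

The determinant equals $\det(1+WB)$ with $B=iW(Q^\ext-z)^{-1}W$. By
Proposition \ref{res2}, $B$ has a symbol $b$ with
$1+wb=(q-z)/(q^\ext-z)$. We apply Lemma \ref{det1}, \eqref{def.6}, and
the bound $\ln|\det(1+WB)|\le\|W\|_{\tr}\|B\|$. For fixed $\eps$ and
small $h$ they give
\begin{equation}\label{det.5}
\Dd_h\le\Oo_\eps(1),\qquad \limsup_{h\to0}\Dd_h(z)\le\Dd(z),\qquad
\lim_{h\to0}\Dd_h(z_\pm)=\Dd(z_\pm).
\end{equation}

\begin{prop}\label{det2}
Let $L(dz)$ be Lebesgue measure on $\C$. For small $\eps$ and
$h\le h(\eps)$,
\[
\int_{D(0,\eps)}|\Dd_h-\Dd|\,L(dz)=\Oo(\eps^{n+2}).
\]
\end{prop}

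\begin{proof}
Let $D=D(0,2\eps)$ and $D_\pm=D\cap\{\pm\Im z>0\}$, so that
$z_\pm\in D_\pm$. Put
\[
U(z)=\int_D\ln\frac{|z-z'|}{4\eps}\,\nu_X(dz').
\]
Then $U\le0$ in $D$, and by \eqref{def.6},
$U(z_\pm)\ge\ln(t/16)\,\nu_X(D)\ge-C\eps^n$. Since $\nu_\Omega$ is
carried by $\R$, we have $\Dd=U+\mathcal H$ in $D_\pm$, with
$\mathcal H$ harmonic and integrable.

The function $J(z)=z/2\eps+2\eps/z$ maps $D_\pm$ conformally onto a
half-plane bounded by $\R$. So
\[
\psi_\pm=\frac{J-J(z_\pm)}{J-\overline{J(z_\pm)}}
\]
maps $D_\pm$ conformally onto the unit disc, and $\psi_\pm(z_\pm)=0$.
It is a fixed rational function of $z/\eps$, it has no pole in
$\overline{D_\pm}$, and its only critical points are $2\eps$ and
$-2\eps$. Hence $m_\pm=|\psi_\pm'|^2/\pi$ is bounded on $D_\pm$, and
$m_\pm\ge c\eps^{-2}$ on $D_\pm\cap D(0,\eps)$.

Apply the mean value inequality on the unit disc to the subharmonic
function $(\Dd_h-\mathcal H)\circ\psi_\pm^{-1}$. Using $U\le0$ and
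\eqref{det.5}, we get as $h\to0$,
\begin{align*}
\int_{D_\pm}(\Dd_h-\Dd)\,m_\pm\,L(dz)
&\ge\int_{D_\pm}(\Dd_h-\mathcal H)\,m_\pm\,L(dz)\\
&\ge(\Dd_h-\mathcal H)(z_\pm)=U(z_\pm)+o(1).
\end{align*}
On the other hand, $(\Dd_h-\Dd)_+\to0$ in $L^1(D)$ by \eqref{det.5} and
dominated convergence. Since $|f|=2f_+-f$, it follows that
\[
\limsup_{h\to0}\int_{D_\pm}|\Dd_h-\Dd|\,m_\pm\,L(dz)\le C\eps^n .
\]
The lower bound on $m_\pm$ completes the proof.
\end{proof}

\section{End of the proof}\label{ep}

Let $C_1=C_0+3$, and use the preceding sections with $C_1\eps$ in place
of $\eps$. By \eqref{det.3} and Proposition \ref{det2}, for
$h\le h(\eps)$ and all $f\in C_0^\infty(D(0,C_1\eps))$,
\begin{equation}\label{ep.1}
\Big|(2\pi h)^n\sum_{z\in\Res(P)}f(z)-\int_\R f\,d\omega_\Omega\Big|
\le C\eps^n\big(\sup|f|+\eps^2\sup|\Delta f|\big).
\end{equation}

\medskip\noindent{\it Proof of (A).}
Fix $f_0\in C_0^\infty(D(0,C_1);[0,1])$ equal to $1$ on
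$[-C_0,1]+i[-1,0]$, and take $f(z)=-\Im(z/\eps)\,f_0(z/\eps)$. This
function vanishes on $\R$, is non-negative at every resonance, and is
at least $\delta$ on the rectangle in (A). The right hand side of
\eqref{ep.1} is $\Oo(\eps^n)$, and (A) follows.

\medskip\noindent{\it Proof of (B).}
There are no resonances with $\Im z>0$, so we may count those in
$\Gamma=\,]a,b[\,+\,i\,]-\delta\eps,\delta\eps[$. Move the sides of
$\Gamma$ outwards, respectively inwards, by $\delta\eps/2$; the inner
rectangle may be empty. Convolve the two indicator functions with a
standard mollifier supported in $D(0,\delta\eps/2)$. This gives
$f_\pm\in C_0^\infty(D(0,C_1\eps);[0,1])$ with
\[
f_-\le1_\Gamma\le f_+,\qquad\Delta f_\pm=\Oo((\delta\eps)^{-2}).
\]
On $\R$, $f_\pm$ differs from $1_{]a,b[}$ only within distance
$\delta\eps$ of $a$ and $b$. The function $\omega_\Omega$ is Lipschitz
near $0$, since $n\ge2$ and $\Omega$ is bounded. So \eqref{ep.1} gives
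\[
(2\pi h)^n\,\#(\Res(P)\cap\Gamma)=\omega_\Omega(b)-\omega_\Omega(a)
+\Oo(\delta\eps+\delta^{-2}\eps^n).
\]
If $\eps\le\delta^3$, then $\delta^{-2}\eps^n\le\delta\eps$. By
Appendix \ref{vol}, $\omega_\Omega(E)=\omega(E)+o(|E|)$, so
$|\omega_\Omega-\omega|\le\delta\eps$ on $[-C_0\eps,\eps]$ for
$\eps\le\eps(\delta)$. This proves (B), and Theorem \ref{main}.
\hfill$\Box$

\appendix

\section{Weighted estimates for the FBI transform}\label{wei}

We prove Proposition \ref{fbi}. Recall that $\phi=tG$, and that
$\zeta,\eta$ are the functions of $\rho$ in \eqref{def.3}. Take $t$ so
small that $\|\phi''\|\le1/4$ and $|\zeta-x|=|\nabla\phi|\le d/4$. Let
$T[f]u$ be the integral \eqref{res.1} with an additional factor
$f(\rho,y)$, and let $T_\phi[f]=e^{-\phi/h}T[f]$. If $f$ does not
depend on $\xi$, Plancherel's formula gives, for each $x$,
\begin{equation}\label{wei.1}
\int|T[f]u(x,\xi)|^2d\xi
=(\pi h)^{-n/2}\int|f(x,y)|^2e^{-(x-y)^2/h}|u(y)|^2dy .
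\end{equation}

\begin{lemma}\label{wei1}
There is a $C$ depending only on $n$ such that, for $m\in\{0,1\}$ and
$1\le|\alpha|\le1/h$,
\[
\|\langle\xi\rangle^mT_\phi[(y-\zeta)^\alpha]u\|
\le(Ch|\alpha|)^{|\alpha|/2}\|u\|_{\phi,m}.
\]
\end{lemma}

\begin{proof}
For $s\in\C^n$ put $M_s=T_\phi[e^{s\cdot(y-\zeta)/h}]u$ and
$\sigma=(\Re s,-\Im s)\in\R^{2n}$. Completing the square in
\eqref{res.1}, we get
\[
|T[e^{s\cdot(y-x)/h}]u(\rho)|=e^{(\Re s)^2/2h}|Tu(\rho+\sigma)| .
\]
Also $\Re(s\cdot(\zeta-x))=\sigma\cdot\nabla\phi(\rho)$, and
$\phi(\rho+\sigma)-\phi(\rho)-\sigma\cdot\nabla\phi(\rho)\le|s|^2/8$.
Hence
\[
|M_s(\rho)|\le e^{|s|^2/h}|T_\phi u(\rho+\sigma)| .
\]
On the torus $|s_1|=\dots=|s_n|=(h|\alpha|)^{1/2}\le1$, this implies
$\|\langle\xi\rangle^mM_s\|\le Ce^{n|\alpha|}\|u\|_{\phi,m}$. Now
$M_s(\rho)$ is entire in $s$, and
$T_\phi[(y-\zeta)^\alpha]u=(h\partial_s)^\alpha M_s|_{s=0}$. Cauchy's
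formula on the torus bounds the norm in the lemma by
\[
C\,\alpha!\,h^{|\alpha|}(h|\alpha|)^{-|\alpha|/2}e^{n|\alpha|}
\|u\|_{\phi,m},
\]
and $\alpha!\le|\alpha|^{|\alpha|}$.
\end{proof}

\begin{lemma}\label{wei2}
Let $t$ be small, depending only on $G$ and $d$. If $a$ is bounded and
Lipschitz on $\R^n$ and has a bounded holomorphic extension to $K_d$,
then
\[
\|T_\phi(au)-a(\zeta)T_\phi u\|\le\Oo_a(h^{1/2})\|u\|_\phi .
\]
\end{lemma}

\begin{proof}
For $x\notin K$ we have $\phi=0$ and $\zeta=x$. By \eqref{wei.1}, the
norm of $T[a(y)-a(x)]u$ over $\{x\notin K\}$ is at most
$\Oo_a(1)\sum_j\|T_\phi[y_j-\zeta_j]u\|$, and Lemma \ref{wei1} applies.

Now let $x\in K$. We may assume that $|a|\le1$ on $\R^n\cup K_d$. Let
$N=\lfloor\beta/h\rfloor$, where $\beta\in\,]0,1]$ is small and depends
only on $n$ and $d$. Let $a_N(x,y)$ be the Taylor polynomial of $a$ at
$x$, of degree $N-1$. By the Cauchy inequalities on complex lines, the
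term of degree $k$ in the Taylor series is bounded by $(|y-x|/d)^k$.
Treating $|y-x|\le d/2$ and $|y-x|\ge d/2$ separately, we get
\[
|a(y)-a_N(x,y)|\le3\,(2|y-x|/d)^N\quad\text{for all }y\in\R^n .
\]
Since $|y|^{2N}e^{-y^2/2h}\le(hN)^N$, \eqref{wei.1} gives
\[
\|T[a-a_N]u\|_{L^2(K\times\R^n)}\le C(4hN/d^2)^{N/2}\|u\|
\le Ce^{-\beta/h}\|u\|,
\]
provided that $4\beta/d^2\le e^{-2}$. Inserting the weight on both
sides costs a factor $e^{2t\sup|G|/h}$. So this remainder is
exponentially small if $2t\sup|G|<\beta$.

Next expand the polynomial at $\zeta$:
\[
a_N(x,y)=\sum_{|\alpha|<N}c_\alpha(\rho)(y-\zeta)^\alpha .
\]
We have $|a_N|\le2$ for complex $y$ with $|y-x|\le d/2$, and
$|\zeta-x|\le d/4$. Hence $|c_\alpha|\le2(4\sqrt n/d)^{|\alpha|}$ and
$c_0=a(\zeta)+\Oo(4^{-N})$. There are at most $n^k$ multi-indices of
length $k$. By Lemma \ref{wei1}, the terms with $\alpha\ne0$ contribute
at most
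\[
2\sum_{1\le k<N}(C_2hk)^{k/2}\,\|u\|_\phi,\qquad C_2=C_2(n,d).
\]
If $C_2\beta\le1/4$, this sum is bounded by
$\sum_k(C_2hk)^{1/2}2^{1-k}=\Oo(h^{1/2})$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{fbi}.}
Put $\lambda=\xi+i(x-y)=\eta-i(y-\zeta)$. Integration by parts gives
\[
T(hD_ju)=T[\lambda_j]u,\qquad
T(hD_jhD_ku)=T[\lambda_j\lambda_k+h\delta_{jk}]u .
\]
Since $\eta=\Oo(\langle\xi\rangle)$, Lemma \ref{wei1} shows that for
$|\alpha|\le2$,
\begin{equation}\label{wei.2}
\|T_\phi(hD)^\alpha u-\eta^\alpha T_\phi u\|\le Ch^{1/2}\|u\|_{\phi,1}.
\end{equation}
In particular $\|(hD)^\alpha u\|_\phi\le C\|u\|_{\phi,2}$. Write
$Q=\sum_{|\alpha|\le2}(a_\alpha+hb_\alpha)(hD)^\alpha$ with
$a_\alpha,b_\alpha$ independent of $h$, so that
$q=\sum a_\alpha(\zeta)\eta^\alpha$. By \eqref{def.2}, Lemma \ref{wei2}
applies to $a_\alpha$ and $b_\alpha$, with $t$ independent of $\eps$.
Use it with $(hD)^\alpha u$ in place of $u$, and then use
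\eqref{wei.2}.\hfill$\Box$

\section{Volume functions}\label{vol}

We check that $\omega_\Omega(E)=\omega(E)+o(|E|)$ as $E\to0$, with
$\omega$ as in Theorem \ref{main}. For $E\le0$ the two functions are
equal, by \eqref{esc.3}. For $E>0$, split the integral \eqref{det.4}
into the parts over $\well$ and over $\Omega\setminus\well$.

By dominated convergence, the part over $\well$ is differentiable at
$E=0$. It therefore differs by $o(E)$ from any $C^1$ extension of
\eqref{int.5}.

On $\Omega\setminus\well$ we have $V\ge0$. This set contains all of
$V^{-1}(0)$ except $\partial\sea$, which has measure zero because
$dV\ne0$ on $\partial\sea\setminus\{0\}$. So the second part equals
\[
C_nE^{n/2}\int_{\Omega\setminus\well}(1-V/E)_+^{n/2}\,dx
=C_nE^{n/2}\big(\vol V^{-1}(0)+o(1)\big).
\]
This is $o(E)$, except in the degenerate case, where it is
$\pi E\vol V^{-1}(0)+o(E)$.

\begin{thebibliography}{CoDuKlSe87}

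\bibitem[CoDuKlSe87]{CoDuKlSe87} J.-M. Combes, P. Duclos, M. Klein,
R. Seiler, \emph{The shape resonance}, Comm. Math. Phys. 110 (1987),
215--236.

\bibitem[GaZw19]{GaZw19} J. Galkowski, M. Zworski, \emph{An
introduction to microlocal complex deformations}, arXiv:1912.09845.

\bibitem[GeSj87]{GeSj87} C. G\'erard, J. Sj\"ostrand,
\emph{Semiclassical resonances generated by a closed trajectory of
hyperbolic type}, Comm. Math. Phys. 108 (1987), 391--421.

\bibitem[GoKr69]{GoKr69} I. C. Gohberg, M. G. Krein, \emph{Introduction
to the theory of linear nonselfadjoint operators}, Transl. Math.
Monogr. 18, Amer. Math. Soc., 1969.

\bibitem[HeMa87]{HeMa87} B. Helffer, A. Martinez, \emph{Comparaison
entre les diverses notions de r\'esonances}, Helv. Phys. Acta 60
(1987), 992--1003.

\bibitem[HeSj86]{HeSj86} B. Helffer, J. Sj\"ostrand, \emph{R\'esonances
en limite semi-classique}, M\'em. Soc. Math. France 24--25 (1986).

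\bibitem[Hu86]{Hu86} W. Hunziker, \emph{Distortion analyticity and
molecular resonance curves}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45
(1986), 339--358.

\bibitem[Ma02]{Ma02} A. Martinez, \emph{An introduction to
semiclassical and microlocal analysis}, Springer, 2002.

\bibitem[MeSj02]{MeSj02} A. Melin, J. Sj\"ostrand, \emph{Determinants
of pseudodifferential operators and complex deformations of phase
space}, Methods Appl. Anal. 9 (2002), 177--237; arXiv:math/0111292.

\bibitem[Na95]{Na95} S. Nakamura, \emph{On Martinez' method of phase
space tunneling}, Rev. Math. Phys. 7 (1995), 431--441.

\bibitem[Sj10]{Sj10} J. Sj\"ostrand, \emph{Counting zeros of
holomorphic functions of exponential growth}, J. Pseudo-Differ. Oper.
Appl. 1 (2010), 75--100.

\bibitem[SjZe20]{SjZe20} J. Sj\"ostrand, M. Zerzeri, \emph{Resonances
over a potential well in an island}, arXiv:2004.02207.

\bibitem[SjZw91]{SjZw91} J. Sj\"ostrand, M. Zworski, \emph{Complex
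scaling and the distribution of scattering poles}, J. Amer. Math. Soc.
4 (1991), 729--769.

\bibitem[Xi20]{Xi20} H. Xiong, \emph{Resonances as viscosity limits for
exterior dilation analytic potentials}, arXiv:2002.12490.

\end{thebibliography}

\end{document}
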